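\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\RA}[1]{R\langle\!\langle #1\rangle\!\rangle}
\newcommand{\marked}{\mathbb{M}}
\newcommand{\orb}{\mathbb{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\tmu}{\widetilde{\mu}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pot}{Pot}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

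\begin{document}

\title[Non-degenerate SPs from surfaces with orbifold points]{Species with potential arising from surfaces with orbifold points: flips and the classification of non-degenerate realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geuenich and Labardini-Fragoso attached species with potential to the tagged triangulations of a surface with orbifold points, and proved that flips correspond to mutations up to a change of sign. We extend this theorem to all non-degenerate species with potential that realize the matrices of the surface, by classifying them. We allow arbitrary weights, arbitrary punctures, and arbitrary separable division algebras over any field. Apart from a few small surfaces and the once-punctured closed surfaces, which we treat separately, the right-equivalence classes are in bijection with explicit colorings of the triangulation, and the bijection turns flips into mutations. In the original setting we deduce that the product of the puncture scalars is a complete invariant on closed surfaces, and that with at least two punctures no choice of potentials avoids the change of sign.
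\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\tau$ be a tagged triangulation of a surface $\Sigma$ with marked points $\marked$ and orbifold points $\orb$. Felikson-Shapiro-Tumarkin \cite{FST} associate to $\tau$ a skew-symmetrizable matrix $B(\tau,\omega)$ for each choice $\omega$ of weights on $\orb$. For one such choice, Geuenich and Labardini-Fragoso \cite{GL1} realize this matrix by a species with potential (SP) $(A(\tau),S(\tau,\mathbf x))$ over a quadratic extension $F(\sqrt{-1})/F$. Here $\mathbf x$ consists of one non-zero scalar for each puncture. Their main theorem says that if $\sigma$ is the flip of $\tau$ at $k$, then $\mu_k(A(\tau),S(\tau,\mathbf x))$ is right-equivalent to $(A(\sigma),S(\sigma,\mathbf y))$, where $\mathbf y$ differs from $\mathbf x$ by at most one sign. Spheres are required to have at least seven punctures.

In this paper we extend that theorem to \emph{every} non-degenerate SP realizing any of the matrices $B(\tau,\omega)$. We put a separable division algebra $D$ at the non-pending arcs and a symmetric algebra $R_q$ at each orbifold point $q$. We then define a set $\Col(\tau)$ of colorings of $\tau$, and an SP for each coloring. Spheres with $|\marked|+|\orb|\leq4$ are excluded throughout. The results are the following.
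\begin{enumerate}
\item Every flip induces an explicit bijection $\Col(\tau)\to\Col(\sigma)$, and corresponding SPs are related by mutation (Theorem \ref{thm:flip}). The algebras $R_q$ need not be semisimple, so this also covers the orbifold points of order $3$ considered in \cite{LM}.
\item Our main result (Theorem \ref{thm:main}) says that for separable division algebras, $\Col(\tau)$ is in bijection with the set of right-equivalence classes of all non-degenerate realizations of $B(\tau,\omega)$. The exceptions are the once-punctured closed surfaces and a few small surfaces with boundary.
\item For once-punctured closed surfaces, other than the torus with at most one orbifold point, we list all non-degenerate realizations. In characteristic zero we classify them up to right-equivalence (Theorem \ref{thm:one}).
\item In the setting of \cite{GL1}, on a closed surface with orbifold points, $S(\tau,\mathbf x)$ and $S(\tau,\mathbf y)$ are right-equivalent if and only if $\prod x_p=\prod y_p$. If there are at least two punctures, then no family of potentials on the species $A(\tau)$ is compatible with all flips (Theorem \ref{thm:sign}). So the sign in \cite{GL1} cannot be removed.
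\end{enumerate}
We do not classify the realizations for the excluded small surfaces. Subsection \ref{sub:torus} shows that further non-degenerate potentials do occur there. For once-punctured closed surfaces in positive characteristic, we do not determine all coincidences in the list of (3).

The closest earlier work is the sequel \cite{GL2}. It proves the compatibility of flips and mutations for all weights on unpunctured and on once-punctured closed surfaces. It also classifies the non-degenerate realizations for unpunctured surfaces over cyclic Galois extensions with enough roots of unity. Our colorings generalize its colored triangulations. For quivers, that is, for $\orb=\varnothing$ and $D=F$ algebraically closed, non-degenerate potentials on most surfaces were classified by Geiss--Labardini-Fragoso--Schr\"oer \cite{GLS} and Geuenich--Labardini-Fragoso--Miranda-Olvera \cite{GLM}. On closed surfaces their classification is up to weak right-equivalence, which does not detect the invariant in (4).

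Several ideas used below come from elsewhere. The mutation theory follows \cite{DWZ}. Casimir elements are used for species in \cite{Ng,So}, and separable vertex algebras in \cite{BL}. Theorem \ref{thm:cancel} is an analogue of the uniqueness in the commutative splitting lemma \cite{GP}. The technique of replacing cycles by longer ones on a well-chosen triangulation comes from \cite{L4,GLS,GLM}, and that of moving scalars between punctures from \cite{L4}. Quadratic bimodules and frames are elementary analogues of spherical functors and perverse schobers (cf.\ \cite{Ch}).

Section \ref{sec:back} fixes the background, and Section \ref{sec:SP} sets up mutations over symmetric algebras. Section \ref{sec:col} defines colorings and their SPs, and Section \ref{sec:nf} gives normal forms for potentials. Sections \ref{sec:flip} and \ref{sec:class} contain the main theorems, and Section \ref{sec:ex} their consequences. Some verifications are deferred to Section \ref{sec:tech}.

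\section{Background}\label{sec:back}

\subsection{Surfaces with orbifold points and their triangulations}\label{sub:surf}

Surfaces $(\Sigma,\marked,\orb)$ and their ideal and tagged triangulations are as in \cite[Section 2.1]{GL1}. Put $\nu=|\marked|+|\orb|$. In place of the restriction on spheres made there, we always assume that
\begin{equation}\label{eq:standing}
\text{$\Sigma$ is neither a sphere with $\nu\leq4$ nor a disc with $\nu\leq2$.}
\end{equation}
We use two facts from \cite{FST}. Any two ideal triangulations are related by flips through ideal triangulations. Any two tagged triangulations are related by flips, unless $\Sigma$ is closed and $|\marked|=1$.

Let $\tau$ be a tagged triangulation. Call a puncture \emph{enclosed} if both tags occur at it, and \emph{free} otherwise. Replace each pending arc, and each pair of arcs at an enclosed puncture, by the loop that closely surrounds it, and forget the tags. This decomposes $\Sigma$ into monogons and \emph{triangles}. Each monogon contains one orbifold point or enclosed puncture, and each triangle has three distinct edges. The edges bounding monogons are \emph{special}, and the other interior edges are \emph{ordinary}. All our constructions depend only on this decomposition.

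For a side $s$ of a triangle, let $s^+$ and $s^-$ be the next and the previous side in counterclockwise order. If $s$ is ordinary, let $\bar s$ be the other side lying on the same edge. If $s$ is special, put $\bar s=s$. The pairs $(s,s^+)$ are the \emph{corners}. Going around a marked point, the corner $(s^-,s)$ is followed by $(\bar s,\bar s^{\,+})$. A free puncture $p$ has $N_p\geq2$ corners. Since $\Sigma$ is oriented, two corners join the same two edges in opposite directions only if they are the corners of a puncture with $N_p=2$.

Flips at an arc $k\in\tau$ are of the following types.
\begin{itemize}
\item[(I)] $k$ is ordinary and has no end $p$ with $N_p=2$. The flip exchanges the diagonals of a quadrilateral.
\item[(II)] $k$ is pending. The flip moves its monogon to the opposite corner of the adjacent triangle.
\item[(III)] $k$ ends at an enclosed puncture $q$. After the flip, $q$ is free and $N_q=2$.
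\item[(III$'$)] $k$ ends at a free puncture $q$ with $N_q=2$. This is the inverse of (III).
\end{itemize}

Let $\omega:\orb\to\{1,4\}$, as in \cite{GL2}. Put $d_i=\omega(q)$ if $i$ is the pending arc at $q$, and $d_i=2$ if $i$ is not pending. The matrix $B(\tau,\omega)=(b_{ij})$ is given by
\begin{equation}\label{eq:B}
d_ib_{ij}=\tfrac12\max(d_i,2)\max(d_j,2)\,(n_{ij}-n_{ji}),
\end{equation}
where $n_{ij}$ counts the corners $(s,s^+)$ such that $i$ belongs to the edge of $s$ and $j$ to that of $s^+$. Flips correspond to matrix mutations \cite{FST}.

\begin{defi}
A triangulation is \emph{simple} if no two triangles share two edges. It is \emph{basic} if it has no free puncture when $\partial\Sigma\neq\varnothing$, and exactly one when $\partial\Sigma=\varnothing$. The surface is \emph{small} if it is a disc with $\nu=3$, an annulus with $\nu=2$, a torus with one boundary component and $\nu=1$, or a closed torus with $\nu\leq2$.
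\end{defi}

By \eqref{eq:standing}, a basic triangulation of a closed surface has at least two triangles. Hence it has an ordinary edge, and its free puncture has $N_p\geq6$. The next lemma is proved in Subsection \ref{sub:pfsimple}.

\begin{lemma}\label{lem:simple}
A surface that is not small has a simple basic ideal triangulation with at least two triangles.
\end{lemma}

\subsection{Bimodules over symmetric algebras}

Let $F$ be any field. All \emph{vertex algebras} will be finite-dimensional symmetric $F$-algebras with a fixed symmetrizing form. On a separable algebra we use the reduced trace to $F$, which is invariant under automorphisms. Bimodules over vertex algebras are finite-dimensional, $F$-central, and projective on each side. We write $MN$ for the tensor product over the middle algebra, and $M^*=\Hom_F(M,F)$.

We recall some standard facts, see \cite{Br}. For an $R$-$R'$-bimodule $M$, the forms identify $M^*$ with both $\Hom_R(M,R)$ and $\Hom_{R'}(M,R')$. So $M^*$ is both a left and a right dual of $M$, with evaluations $MM^*\to R$, $M^*M\to R'$. The coevaluations $R\to MM^*$, $R'\to M^*M$ are their transposes. These maps are compatible with $(MN)^*=N^*M^*$ and $M^{**}=M$.

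For an $R$-$R$-bimodule $X$, put $Z(X)=\{x\in X\mid rx=xr\text{ for all }r\in R\}$. Then $Z(NM^*)=\Hom(M,N)$, and we write $\langle h\rangle$ for the element corresponding to a bimodule map $h$. The \emph{Casimir element} is $c_M=\langle\mathrm{id}_M\rangle$, and $\langle h\rangle=(h\otimes1)(c_M)$. Transposition gives natural isomorphisms $Z(MN)\cong Z(NM)$, called \emph{rotations}, which take $c_M$ to $c_{M^*}$. Under $Z(X)=(X^*/[R,X^*])^*$ they are dual to the usual rotations of tensors, so they compose as cyclic permutations do.

Let $D$ be a separable division algebra. Then all $D$-$D$-bimodules are semisimple. The one-dimensional ones are the twists of $D$ by automorphisms, and are called \emph{invertible}. For an invertible $G$, evaluation and coevaluation are mutually inverse, because automorphisms preserve the form. We use them to identify $GG^*=D=G^*G$. A non-zero element of $Z(G)$ is the same as an isomorphism $D\to G$.

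\section{Species with potential over symmetric algebras}\label{sec:SP}

Let $R=\prod_iR_i$ be a finite product of vertex algebras, with idempotents $e_i$. A \emph{species} is an $R$-$R$-bimodule $A$ with $e_iAe_i=0$ for all $i$. It has a \emph{2-cycle} at $\{i,j\}$ if $e_iAe_j$ and $e_jAe_i$ are both non-zero. It \emph{realizes} a matrix $(b_{ij})$ if the $R_i$ are division algebras and $e_iAe_j$ has dimension $\max(b_{ij},0)$ over $R_i$ and $\max(-b_{ji},0)$ over $R_j$. Put $\RA A=\prod_{n\geq0}A^n$ and $\m(A)=\prod_{n\geq1}A^n$.

\begin{defi}
A \emph{potential} is an element $S$ of $\Pot(A)=\prod_{n\geq1}Z(A^n)/\text{rotation}$, where each factor is the space of coinvariants. The pair $(A,S)$ is an \emph{SP}. It is \emph{reduced} if $S$ has no quadratic term. The \emph{trivial} SPs are those of the form $(U\oplus U^*,c_U)$.
\end{defi}

A bimodule map $A\to\m(A')$ extends to a continuous homomorphism $\varphi:\RA A\to\RA{A'}$ fixing $R$. It acts on potentials, because rotation is natural. It is invertible exactly when its linear part $A\to A'$ is, and then it is a \emph{right-equivalence} $(A,S)\cong(A',\varphi(S))$. It is \emph{unitriangular}, of \emph{depth} at least $\delta\geq1$, if $A=A'$ and $(\varphi-1)(A)\subseteq\m^{\delta+1}$. Two SPs are \emph{stably equivalent}, written $\approx$, if they become right-equivalent after adding trivial SPs. We write $\ord S$ for the lowest degree occurring in $S$.

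\begin{thm}\label{thm:cancel}
Suppose that $(A,S)\oplus(U\oplus U^*,c_U)\cong(A',S')\oplus(V\oplus V^*,c_V)$, and that $S$ and $S'$ have no quadratic term at any pair of vertices joined by $U$ or $V$. Then $(A,S)\cong(A',S')$.
\end{thm}

The proof is in Subsection \ref{sub:pfalg}. Thus a stable class contains at most one reduced SP up to right-equivalence. When it exists, we call it the \emph{reduced part}. We compute reduced parts with the next lemma.

\begin{lemma}\label{lem:elim}
Let $A=A'\oplus U\oplus U^*$ and $S=c_U+\langle h\rangle+W$, where $h:U\to\m(A')$ and $W\in\Pot(A'\oplus U)$. Then $(A,S)\approx(A',W')$, where $W'$ is obtained from $W$ by the substitution $u\mapsto-h(u)$ for $u\in U$.
\end{lemma}

\begin{proof}
The automorphism $u\mapsto u-h(u)$ takes $S$ to $c_U+W'+W''$, where every term of $W''$ involves $U$ and none involves $U^*$. After rotation, $W''=(1\otimes g)(c_U)$ for some $g:U^*\to\m(A'\oplus U)$. The automorphism $u^*\mapsto u^*-g(u^*)$ removes $W''$.
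\end{proof}

Suppose that no 2-cycle of $A$ contains $k$. Put $X=e_kA$, $Y=Ae_k$ and $A_0=(1-e_k)A(1-e_k)$, and let $[YX]$ be a copy of $YX$. Rotating its terms away from $k$, we view $S$ as a potential $[S]$ on $A_0\oplus[YX]$. The \emph{premutation} is
$$\tmu_k(A,S)=\big(A_0\oplus[YX]\oplus X^*\oplus Y^*,\ [S]+c_{YX}\big),\qquad c_{YX}\in Z([YX]X^*Y^*).$$

\begin{thm}\label{thm:premut}
On SPs with no 2-cycle containing $k$, the operation $\tmu_k$ preserves stable equivalence, and $\tmu_k\tmu_k(A,S)\approx(A,S)$.
\end{thm}

The proof is again in Subsection \ref{sub:pfalg}. The \emph{mutation} $\mu_k(A,S)$ is the reduced part of $\tmu_k(A,S)$. An SP without 2-cycles is \emph{non-degenerate} if all its iterated mutations exist and have no 2-cycles. If it realizes a matrix, then counting dimensions shows that its mutations realize the mutated matrices.

\begin{lemma}\label{lem:rank}
If $(A,S)$ is stably equivalent to an SP without 2-cycles, then each of the maps $(e_jAe_i)^*\to e_iAe_j$ given by the quadratic part of $S$ is injective or surjective.
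\end{lemma}

\begin{proof}
The kernel and the cokernel are invariants of the stable class. If there is no 2-cycle, one of them is zero.
\end{proof}

\begin{remark}\label{rem:compare}
These notions extend those of \cite{DWZ,GL1}. Let $R$ be separable, with dual bases $r_a,r_a^\vee$. Then $x\mapsto\sum_a r_axr_a^\vee$ is a natural isomorphism $X/[R,X]\to Z(X)$ that commutes with rotation. So $\Pot(A)$ is the usual space of potentials modulo cyclic equivalence. Rotated to start at $k$, the term $c_{YX}$ is $c_{Y^*}c_X$. This is the product $\Delta_{k,\mathrm{out}}\Delta_{k,\mathrm{in}}$ of \cite[Section 10.2]{GL1}, once those two elements are used to identify the spans of the reversed arrows with $Y^*$ and $X^*$.
\end{remark}

\section{The species with potential of a colored triangulation}\label{sec:col}

Fix a separable division algebra $D$, and a vertex algebra $R_q$ for each $q\in\orb$. We attach $R_q$ to the pending arc at $q$, and $D$ to every other arc of $\tau$. An edge $e$ thus carries an algebra $R_e$. It is $D$ if $e$ is ordinary, and $R_q$ or $D\times D$ if $e$ is special. For boundary edges we put $R_e=0$.

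Let $M$ be a non-zero $R'$-$D$-bimodule. Then $\cE=M^*M$ is the endomorphism ring of ${}_{R'}M$, acting on the right. Its unit $D\to\cE$ is the coevaluation. Let $\tr:\cE\to D$ be the evaluation, and put $K=\ker(\tr)$ and $L=L(M)=\cE/D$. Under $\cE^*=\cE$, the evaluation of $\cE$ is $a\otimes b\mapsto\tr(ab)$. Hence $K=L^*$, with evaluation given by the same formula.

\begin{defi}
The bimodule $M$ is \emph{quadratic} if $\dim_D\cE=2$ and the action $M\otimes_DK\to M$ is bijective. A \emph{complement} for $M$ is a $D$-$D$-subbimodule of $\cE$ complementary to $D$. We identify it with $L$.
\end{defi}

Complements exist by semisimplicity. If $M$ is quadratic and $G$ is invertible, then $MG$ is quadratic, $L(MG)=G^*LG$, and the complements for $M$ and $MG$ correspond.

\begin{ex}\label{ex:quad}
\begin{enumerate}
\item If $R'$ is a division algebra, then $M$ is quadratic if and only if its two dimensions are $1$ and $2$, in either order. Indeed, $\dim_D\cE$ is their product. When the product is $2$, the action $MK\to M$ is a non-zero map of simple bimodules. The two orders give the two weights.
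\item If $R'=D\times D$, then $M$ is quadratic if and only if $M=M_1\oplus M_2$ with both components invertible.
\item If $D=F$ and $\dim_FR'=2$, then $M=R'$ is quadratic. Indeed, $K$ contains no non-zero ideal, so it is spanned by a unit. This includes inseparable extensions. It also includes $F[\varepsilon]/(\varepsilon^2)$, the algebra attached in \cite{LM} to an orbifold point of order $3$.
\end{enumerate}
\end{ex}

A \emph{frame} on $\tau$ assigns an $R_e$-$D$-bimodule $M_s$ to each side $s$, where $e$ is the edge of $s$. We require $M_s$ to be invertible if $s$ is ordinary and quadratic if $s$ is special. On the boundary $M_s=0$. The \emph{crossing bimodule} of an interior side is
$$C_s=M_s^*M_{\bar s}\quad\text{($s$ ordinary)},\qquad C_s=L(M_s)\quad\text{($s$ special)}.$$
If a free puncture $p$ has consecutive corners $(s_1^-,s_1),\ldots,(s_N^-,s_N)$, its \emph{holonomy} is the invertible bimodule $H_p=C_{s_1}\cdots C_{s_N}$. Put
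$$\cP_p=\prod_{n\geq1}Z(H_p^n)/\text{rotation}.$$
By rotation, this space does not depend on the starting corner. We call the factor $Z(H_p)$ its \emph{linear} part.

\begin{defi}
A \emph{weak coloring} $\xi$ of $\tau$ is a frame together with an element $w_p\in\cP_p$ for each free puncture $p$. It is a \emph{coloring} if every $w_p$ is linear and non-zero, that is, an isomorphism $D\to H_p$.

A \emph{gauge transformation} between two frames consists of an invertible bimodule $G_\triangle$ for each triangle $\triangle$, and isomorphisms $M_sG_\triangle\to M_s'$ for the sides $s$ of $\triangle$. It induces isomorphisms between the spaces $\cP_p$, so it acts on weak colorings. We write $\Col(\tau)$ for the set of gauge classes of colorings.
\end{defi}

The species of a frame is
$$\hA=\bigoplus_sa_s,\qquad a_s=M_sM_{s^+}^*.$$
We call $a_s$ the \emph{arrow} at the corner $(s,s^+)$. Choose a complement at each special side. For an interior side $s$, the product $a_{s^-}\hA$ then has two summands:
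$$M_{s^-}\,D\,M_{s^+}^*\subseteq a_{s^-}a_s\qquad\text{and}\qquad M_{s^-}\,C_s\,M_{\bar s^{\,+}}^*\subseteq a_{s^-}a_{\bar s}.$$
We call the first a \emph{turn} and the second a \emph{crossing}. So $\Pot(\hA)$ decomposes according to closed walks, that is, cyclic sequences of arrows joined by turns and crossings. A closed walk without turns goes some number of times around a free puncture. Hence
\begin{equation}\label{eq:decomp}
\Pot(\hA)=\cT\oplus\bigoplus_p\cP_p,
\end{equation}
where $\cT$ collects the walks with at least one turn. The factor $Z(H_p^n)$ lies in degree $nN_p$.

The turn in $a_{s^+}a_{s^-}$ is a copy of $a_s^*$. For the triangle $\triangle$ containing $s$, put
$$T_\triangle=c_{a_s}\in Z(a_sa_s^*)\subseteq Z(a_sa_{s^+}a_{s^-}).$$
Up to rotation, this is the product of the units of the three rings $M_t^*M_t$ for the sides $t$ of $\triangle$. So it does not depend on $s$. It is zero if $\triangle$ has a boundary side. Finally, put
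$$T=\sum_\triangle T_\triangle,\qquad \hS(\tau,\xi)=T+\sum_pw_p.$$
A gauge transformation induces isomorphisms of the arrows that preserve $T$. So it induces a right-equivalence of these SPs, for corresponding complements.

\begin{lemma}\label{lem:red}
For a coloring $\xi$, the SP $(\hA,\hS(\tau,\xi))$ has a reduced part $(A(\tau,\xi),S(\tau,\xi))$, which has no 2-cycles. If the $R_q$ are division algebras, it realizes $B(\tau,\omega)$ for $\omega(q)=2\dim_FR_q/\dim_FD$.
\end{lemma}

\begin{proof}
The 2-cycles of $\hA$ come from the punctures with $N_p=2$. For such a puncture, $w_p$ identifies its two arrows with $U$ and $U^*$ so that $w_p=c_U$. The only other term involving $U^*$ is a triangle term. No triangle has two corners at such punctures, since otherwise $\Sigma$ would be a sphere with $\nu=3$. So Lemma \ref{lem:elim} removes the 2-cycles one at a time. The last claim follows from \eqref{eq:B} and $\dim_Fa_s=\dim_FM_s\dim_FM_{s^+}/\dim_FD$.
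\end{proof}

We show in Theorem \ref{thm:flip} that the reduced part does not depend on the complements.

\section{Normal forms}\label{sec:nf}

In this section we fix a frame and complements, and assume that $N_p\geq4$ for every free puncture $p$. A bimodule map $h:\hA\to\m$ extends to a continuous derivation vanishing on $R$. We write $h\cdot S$ for its action on potentials.

Call $x\in Z(H_p^n)/\text{rotation}$ \emph{regular} if the sum $\bar x\in Z(H_p^n)$ of its $n$ rotations is non-zero. Every non-zero $x$ is regular if $n=1$ or if $\operatorname{char}F=0$.

\begin{lemma}\label{lem:step}
Let $d\geq4$ and $S=T+\sum_pw_p+S'$, where $w_p\in\cP_p$ and $\ord S'\geq d$. Let $z$ be a homogeneous potential of degree $d$. Assume one of the following:
\begin{itemize}
\item[(a)] $z\in\cT$;
\item[(b)] $z\in\cP_p$, the lowest term of $w_p$ is regular of degree less than $d$, and an ordinary edge joins $p$ to a free puncture $p'$, possibly equal to $p$, with $\ord w_{p'}\geq\ord w_p$.
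\end{itemize}
Then there are a derivation $h$ and a unitriangular automorphism $\varphi$ such that $h\cdot S\equiv z$ and $\varphi(S)\equiv S+z$ modulo degrees greater than $d$. The depth of $\varphi$ is at least $d-3$ in case (a), and at least $d-\ord w_p$ in case (b).
\end{lemma}

\begin{proof}
(a) Rotate each term of $z$ so that it ends with a turn $a_s^*\subseteq a_{s^+}a_{s^-}$. It then has the form $\langle h_s\rangle=(h_s\otimes1)(c_{a_s})$ for some $h_s:a_s\to\hA^{d-2}$. The sum $h$ of these maps satisfies $h\cdot T=z$. Let $\varphi$ be $1+h$ on $\hA$. Since $\ord(S-T)\geq4$ and $3+2(d-3)>d$, all other contributions have degree greater than $d$.

(b) Let $x\in Z(H_p^n)$ represent the lowest term of $w_p$, and write $d=mN_p$. Since $\bar x$ is an isomorphism $D\to H_p^n$, we have $z=\bar xy$ for some $y\in Z(H_p^{m-n})$. Choose a side $s$ of the given edge such that the corner $(s^-,s)$ is at $p$. Then $(s,s^+)$ is at $p'$. View $y$ as an element of $Z(a_{\bar s}\cdots a_{s^-})$, supported on the walk that goes $m-n$ times around $p$. As $y$ commutes with $R$, there is an automorphism $\gamma$ with
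$$a\mapsto a(1+y)\quad(a\in a_{s^-}),\qquad a\mapsto(1+y)^{-1}a\quad(a\in a_s),$$
which fixes the other arrows. It fixes $T$ and has depth at least $d-nN_p$.

In degree $d$, the substitution for $a_{s^-}$ inserts $y$ at each of the $n$ possible places in $x$, which contributes $\bar xy=z$. The substitution for $a_s$ contributes nothing below degree $d$, because $\ord w_{p'}\geq nN_p$. Its contribution in degree $d$ contains the turn $a_{\bar s^{\,-}}a_{\bar s}$. Therefore $\gamma(S)\equiv S+z+z'$ with $z'\in\cT$ of degree $d$. Likewise, the derivation given by $a\mapsto ay$ on $a_{s^-}$ and $a\mapsto-ya$ on $a_s$ takes $S$ to $z+z'$ modulo higher degrees. In both cases we remove $z'$ by (a).
\end{proof}

When the lemma is applied in increasing degrees $d$, the depths tend to infinity, so the composition of the automorphisms converges. In particular, (a) gives the following.

\begin{coro}\label{cor:nf}
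Every potential $S$ with $\ord(S-T)\geq4$ is taken by a unitriangular automorphism to one of the form $T+\sum_pw_p$.
\end{coro}

\begin{prop}\label{prop:basic}
Let $\tau$ be a basic triangulation of a closed surface, with free puncture $p$. Let $x\in\cP_p$ be regular of degree $d$.
\begin{enumerate}
\item If $z\in\cT$ has degree $d$ and $\ord S'>d$, then a unitriangular automorphism takes $T+x+z+S'$ to $T+x$. In particular, up to such automorphisms $T+x$ does not depend on the complements.
\item Let $w,w'\in\cP_p$ have order at least $d$, and suppose that $x$ is the degree-$d$ part of $w'-w$. Then no unitriangular automorphism takes $T+w$ to $T+w'$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Remove $z$ by Lemma \ref{lem:step}(a). Then remove the terms of each higher degree by (a) and (b), with $p'=p$. Changing a complement changes the embedding $L\to\cE$ by a map $L\to D$. So it changes $x$ by an element of $\cT$ of degree $d$.

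(2) Let $\Def(S)$ be the quotient of $\Pot(\hA)$ by the closure of the space of all $h\cdot S$. Automorphisms conjugate derivations to derivations, so $\dim_F\Def(S)$ is invariant under right-equivalence. By Lemma \ref{lem:step}, all potentials of order greater than $d$ vanish in $\Def(T+x)$. So this space is finite-dimensional.

On the other hand, $h\cdot T\in\cT$ for all $h$, so $\Def(T)$ surjects onto $\cP_p$. Rotation acts on $\bigoplus_mZ(H_p^m)$ as conjugation by $H_p$, hence multiplicatively. So the powers of $\bar x$ are non-zero invariant vectors. For a cyclic group acting on a finite-dimensional space, invariants and coinvariants have the same dimension. Hence $\cP_p$ and $\Def(T)$ are infinite-dimensional.

Now suppose that $\varphi(T+w)=T+w'$ with $\varphi$ unitriangular. Then $\varphi(T)=T+w'-\varphi(w)\equiv T+x$ modulo degrees greater than $d$. By (1), $T$ is right-equivalent to $T+x$, a contradiction.
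\end{proof}

\section{Flip is compatible with SP-mutation}\label{sec:flip}

We record a triangle by the bimodules on its sides, in counterclockwise order. For flips of types (II) and (III), let $p$ be the base point of the monogon. Let $p'$ be the marked point at the opposite corner of the adjacent triangle. These two points may coincide.

\begin{defi}\label{def:flip}
Let $\sigma$ be the flip of $\tau$ at $k$, and let $\xi$ be a weak coloring of $\tau$. The weak coloring $f_k(\xi)$ of $\sigma$ is defined as follows.
\begin{itemize}
\item[(I)] After a gauge transformation, the two triangles are $(P_1,D,Q_1)$ and $(P_2,D,Q_2)$, with $D$ on $k$. Replace them by $(P_1,Q_2,D)$ and $(P_2,Q_1,D)$. The holonomies change only by factors $D$.
\item[(II)] Replace the triangle $(P,M,Q)$, with $M$ on $k$, by $(PL,Q,M)$, where $L=L(M)$. The factor $L$ that $k$ contributed at $p$ is now contributed by $PL$. At $p'$ a new factor $LL^*$ appears, which we identify with $D$ by \emph{minus} the evaluation.
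\item[(III)] Let the triangle be $(P,M_1\oplus M_2,Q)$, where $M_1$ belongs to $k$. Replace it and the monogon by the triangles $(P,M_2,M_1)$ and $(M_2,Q,M_1)$. The new free puncture $q$ has $H_q=D$, and we put $w_q=1$. At $p$ we identify $L(M_1\oplus M_2)$ with $M_2^*M_2$. At $p'$ we identify the new factor $M_1^*M_1$ with $D$ by \emph{minus} the evaluation.
\end{itemize}
In each case the puncture terms are carried over by these identifications.
\end{defi}

\begin{prop}\label{prop:local}
In types (I) and (II), $f_k$ is a bijection on gauge classes of weak colorings. In type (III), it is a bijection onto the classes in which $w_q$ is linear and non-zero.

Choose complements on $\tau$. In type (III), assume that the complement at $q$ is $M_2^*M_2$. Then
$$\tmu_k(\hA,\hS(\tau,\xi))\approx(\hA,\hS(\sigma,f_k\xi)).$$
Here the monogons not containing $k$ keep their complements, and in type (II) the new monogon gets a suitable one.
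\end{prop}

The proof is in Subsection \ref{sub:pflocal}. In type (III$'$) we define $f_k$ as the inverse of the bijection of type (III). Thus every flip gives a bijection $f_k:\Col(\tau)\to\Col(\sigma)$.

\begin{thm}\label{thm:flip}
Let $\tau$ be a tagged triangulation of a surface satisfying \eqref{eq:standing}, and let $\xi\in\Col(\tau)$. The right-equivalence class of $(A(\tau,\xi),S(\tau,\xi))$ does not depend on the complements. If $\sigma$ is the flip of $\tau$ at any arc $k$, then
$$\mu_k\big(A(\tau,\xi),S(\tau,\xi)\big)\cong\big(A(\sigma,f_k\xi),S(\sigma,f_k\xi)\big).$$
In particular, these SPs are non-degenerate.
\end{thm}

\begin{proof}
We prove the independence by induction on the number of free punctures, for all surfaces and vertex algebras at once. Suppose first that $\tau$ is basic. If $\partial\Sigma\neq\varnothing$, the potential is $T$, which involves no complement. If $\Sigma$ is closed, apply Proposition \ref{prop:basic}(1).

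Suppose that $\tau$ is not basic. Regard its enclosed punctures as orbifold points with algebra $D\times D$, and forget the tags. This only merges pairs of vertices, and changes neither $R$ nor the SP. The new surface has a puncture and at least one other marked point, so it has an ideal triangulation with a self-folded triangle. A sequence of flips from $\tau$ to that triangulation begins with flips of types (I) and (II), followed by one of type (III$'$). After this flip there are fewer free punctures, so the independence holds there by induction.

The independence now passes back along the sequence. For the flip of type (III$'$), Proposition \ref{prop:local} shows that the SP before the flip, with any complements, is stably equivalent to the premutation of the SP after the flip, with some complements. For types (I) and (II), the same holds by Proposition \ref{prop:local} and Theorem \ref{thm:premut}.

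We may therefore always use the complement required in Proposition \ref{prop:local}. Together with Theorems \ref{thm:cancel} and \ref{thm:premut}, this gives the formula for all four types. Non-degeneracy follows from Lemma \ref{lem:red}.
\end{proof}

\section{Classification of non-degenerate species with potential}\label{sec:class}

In this section all vertex algebras are separable division algebras. Separability is automatic if $F$ is perfect, and it holds for the species of \cite{GL1,GL2}.

\begin{thm}\label{thm:main}
Assume \eqref{eq:standing}, and suppose that $\Sigma$ is none of the following: a closed surface with $|\marked|=1$, a disc with $\nu=3$, an annulus with $\nu=2$, a torus with one boundary component and $\nu=1$. Let $\tau$ be a tagged triangulation and $\omega:\orb\to\{1,4\}$.
\begin{enumerate}
\item In a non-degenerate SP realizing $B(\tau,\omega)$, all non-pending arcs carry the same algebra $D$ up to isomorphism, and $\dim_FR_q=\frac12\omega(q)\dim_FD$.
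\item Fix such algebras. Then $\xi\mapsto(A(\tau,\xi),S(\tau,\xi))$ is a bijection from $\Col(\tau)$ onto the set of right-equivalence classes of non-degenerate SPs realizing $B(\tau,\omega)$ over these algebras. It takes $f_k$ to $\mu_k$.
\end{enumerate}
\end{thm}

We first prove two propositions.

\begin{prop}\label{prop:cubic}
Let $\tau$ be simple, with at least two triangles and with $N_p\geq4$ for all free $p$. Let $(A,S)$ be a non-degenerate SP realizing $B(\tau,\omega)$. Then its vertex algebras are as in Theorem \ref{thm:main}(1). Moreover, there is a frame such that, for any complements, $(A,S)\cong(\hA,T+\sum_pw_p)$ for some $w_p\in\cP_p$.
\end{prop}

\begin{proof}
Two edges are joined by at most one corner. So $A=\bigoplus_sA_s$, where $A_s$ is the component joining the edges of $s$ and $s^+$. The triangles are connected to each other across ordinary edges, so every triangle has an ordinary side. Hence the non-pending arcs are connected by bimodules of dimension one on both sides, and their algebras are isomorphic. The dimension of $R_q$ is then dictated by $B(\tau,\omega)$.

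In each triangle $\triangle$ choose an ordinary side $s$, and put
$$M_s=D,\qquad M_{s^+}=A_s^*,\qquad M_{s^-}=A_{s^-}.$$
By Example \ref{ex:quad} this is a frame, with $a_s=A_s$ and $a_{s^-}=A_{s^-}$. The component of $S$ in $Z(A_{s^+}A_{s^-}A_s)$ is a map
$$\theta:a_{s^+}=(A_{s^-}A_s)^*\longrightarrow A_{s^+}.$$
Premutate at the edge of $s$. Between the edges of $s^+$ and $s^-$, the new species consists of $A_{s^+}$ and $[A_{s^-}A_s]$ only, and the quadratic part of the new potential there is $\theta$. By \eqref{eq:B}, the source and target of $\theta$ have equal dimensions at each pair of arcs. So $\theta$ is bijective by Lemma \ref{lem:rank}. Use it to identify $A_{s^+}$ with $a_{s^+}$. Then $A=\hA$, and the component under consideration becomes $T_\triangle$.

There are no other cubic terms. A closed walk of length three with a turn visits the three edges of one triangle, so it lies in that triangle because $\tau$ is simple. A closed walk without turns has length at least four. Now apply Corollary \ref{cor:nf}.
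\end{proof}

\begin{prop}\label{prop:inj}
Suppose that $\Sigma$ is not small, or is a closed torus with $\nu=2$. Then distinct elements of $\Col(\tau)$ have inequivalent SPs. If moreover $\Sigma$ is closed, $|\marked|=1$ and $\operatorname{char}F=0$, the same holds for gauge classes of weak colorings with $w_p$ homogeneous or zero.
\end{prop}

\begin{proof}
Flips are bijective on gauge classes and correspond to mutations. So it suffices to treat one triangulation. If $\Sigma$ is not small, take that of Lemma \ref{lem:simple}. For the torus take a basic one. Its three triangles have edges $\{e,e',u\}$, $\{e,e',u'\}$ and $\{u,u',k\}$, with $k$ special. In either case $\hA$ has no 2-cycles.

Let $\varphi$ be a right-equivalence between the SPs of $\xi$ and $\xi'$. Its linear part $\varphi_1$ preserves $T$. We claim that $\varphi_1(a_s)=a_s'$ for all $s$. This is clear unless another arrow is parallel to $a_s$, which happens only for the two arrows between $e$ and $e'$ on the torus. The component of $T$ on the edges $e,e',u$ is a map from the dual of the product of the two arrows through $u$ to the sum of the two parallel arrows. Its image is the arrow belonging to that triangle. The same holds for $u'$, and the claim follows.

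In each triangle choose an ordinary side $s$. After gauge transformations, $M_s=M_s'=D$. Then $a_s=M_{s^+}^*$ and $a_{s^-}=M_{s^-}$, so on these arrows $\varphi_1$ is induced by isomorphisms $M_{s^\pm}\to M'_{s^\pm}$. As $\varphi_1$ preserves $T_\triangle=c_{a_{s^+}}$, it is induced by them on $a_{s^+}$ too. Thus $\varphi_1$ comes from a gauge transformation.

We may therefore assume that the frames are equal and that $\varphi$ is unitriangular. If $\partial\Sigma\neq\varnothing$, there is no other datum to compare. Otherwise, Proposition \ref{prop:basic}(1) lets us take the same complements for both, and Proposition \ref{prop:basic}(2) gives $w_p=w_p'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map is well defined and takes $f_k$ to $\mu_k$ by Theorem \ref{thm:flip}. It is injective by Proposition \ref{prop:inj}. Mutations are bijective on non-degenerate SPs and do not change the vertex algebras. So it suffices to prove (1) and the surjectivity for one triangulation $\tau$.

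If $\Sigma$ is not small, take $\tau$ from Lemma \ref{lem:simple}. Otherwise $\Sigma$ is a twice-punctured torus. Present it as a square with opposite sides identified, and join the center to the four corners. This triangulation is simple, and its punctures have $N_p=4$ and $N_p=8$.

Proposition \ref{prop:cubic} gives (1), and brings a non-degenerate SP to the form $T+\sum w_p$. At each enclosed puncture we use the complement $M_2^*M_2$ belonging to the folded side. If $\partial\Sigma\neq\varnothing$ there are no free punctures, and we are done.

Let $\Sigma$ be closed. Call a free puncture $p$ \emph{bad} if the linear part of $w_p$ is zero. Applying Lemma \ref{lem:step} in increasing degrees, remove the non-linear terms at the punctures that are not bad, together with all terms of $\cT$ created on the way. For the edge in (b), take a loop at $p$, or any edge if $p$ is the center of the square. The linear parts do not change, since no step takes place in a degree smaller than theirs. If no puncture is bad, we have obtained a coloring.

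Suppose that some puncture is bad. Since $|\marked|\geq2$, some sequence of flips of ideal triangulations makes it enclosed. Follow this sequence up to the first triangulation $\sigma$ in which a bad puncture $p$ has $N_p=2$. Until then, flips of type (III$'$) occur only at punctures whose term is linear and non-zero. Flips of type (III) are flips of enclosing loops, for which our complement is the required one. By Proposition \ref{prop:local} and Theorem \ref{thm:premut}, an iterated mutation of $(A,S)$ is therefore stably equivalent to the SP of a weak coloring of $\sigma$ in which $p$ is bad. The two arrows at $p$ form a 2-cycle with no quadratic term. This contradicts Lemma \ref{lem:rank}.
\end{proof}

\begin{thm}\label{thm:one}
Assume \eqref{eq:standing}. Let $\Sigma$ be closed with exactly one puncture $p$, and not a torus with $|\orb|\leq1$. Then Theorem \ref{thm:main}(1) holds, and for fixed vertex algebras we have the following.
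\begin{enumerate}
\item Up to right-equivalence, the non-degenerate SPs realizing $B(\tau,\omega)$ are exactly the SPs $(\hA,T+w_p)$ of the weak colorings of $\tau$. Their mutations are given by $f_k$.
\item If $\operatorname{char}F=0$, their right-equivalence classes are in bijection with the gauge classes of weak colorings in which $w_p$ is zero or homogeneous.
\end{enumerate}
\end{thm}

\begin{proof}
All triangulations are basic, all flips have type (I) or (II), and $\hA$ never has 2-cycles. So these SPs are non-degenerate and closed under mutation, by Proposition \ref{prop:local}. The converse follows from Proposition \ref{prop:cubic}, after mutating to the triangulation of Lemma \ref{lem:simple}. In characteristic zero, Proposition \ref{prop:basic}(1) replaces $w_p$ by its lowest term and removes the dependence on the complements. Proposition \ref{prop:inj} gives the uniqueness.
\end{proof}

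\section{Examples}\label{sec:ex}

\subsection{The potentials of Geuenich and Labardini-Fragoso}

Let $\operatorname{char}F\neq2$, and let $E=F(v)$ be a quadratic extension with $v^2=-1$. Take $D=F$ and $R_q=E$ for all $q$. There is one frame up to gauge, namely $M_s=R_e$. Its species is the unreduced species of \cite{GL1}, where $E\otimes_FE$ is written as a sum of two arrows $\alpha$ and $\delta$.

Rescaling $M_s$ on an ordinary edge multiplies the elements $w_p$ at its two ends by mutually inverse scalars. So $\Col(\tau)$ has one element if $\partial\Sigma\neq\varnothing$. Let $\Sigma$ be closed. The two crossing bimodules of an ordinary edge are dual lines, so a coloring has a gauge invariant
$$c(\xi)=\bigotimes_pw_p\ \in\ \bigotimes_pH_p=\bigotimes_{e\text{ special}}R_e/F.$$
The ordinary edges connect the free punctures. Hence $c$ is a bijection from $\Col(\tau)$ onto the non-zero vectors of this line. By Definition \ref{def:flip}, flips of type (I) preserve $c$, and flips of type (II) change its sign.

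Consider the unreduced potential of \cite[Section 5]{GL1}. Its terms within a triangle form the triangle cycle with a unit $u$ inserted at each special edge. At an orbifold point $u=1-v$. At an enclosed puncture $q$ we have $u=(1,-x_q^{-1})$, where the second component belongs to the folded side. For a triangle with two orbifold points, this is the identity $(1-v)(\alpha+\delta)(1-v)=2v^{-1}\alpha+2\delta$.

Absorbing each $u$ into an adjacent arrow turns these terms into $T$. The cycles around the free punctures then cross the special edges with the elements $(1+v)/2$ and $(0,-x_q)$, which span complements. So $S(\tau,\mathbf x)$ is right-equivalent to the potential of a coloring $\xi_{\mathbf x}$. For closed $\Sigma$ we get
\begin{equation}\label{eq:c}
c(\xi_{\mathbf x})=\Big(\prod_px_p\Big)\,c_\tau,
\end{equation}
where the product runs over all punctures and $c_\tau\neq0$ does not depend on $\mathbf x$. Thus every coloring is gauge equivalent to some $\xi_{\mathbf x}$, and Theorem \ref{thm:flip} contains the main theorem of \cite{GL1}.

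\begin{thm}\label{thm:sign}
In this setting, let $\Sigma$ be closed, with $\orb\neq\varnothing$ and satisfying \eqref{eq:standing}.
\begin{enumerate}
\item The potentials $S(\tau,\mathbf x)$ and $S(\tau,\mathbf y)$ are right-equivalent if and only if $\prod_px_p=\prod_py_p$.
\item If $|\marked|\geq2$, every non-degenerate potential on $A(\tau)$ is right-equivalent to some $S(\tau,\mathbf x)$.
\item If $|\marked|\geq2$, there is no family of potentials $S_\tau$ on the species $A(\tau)$ such that $\mu_k(A(\tau),S_\tau)\cong(A(\sigma),S_\sigma)$ for every flip.
\end{enumerate}
\end{thm}

\begin{proof}
Parts (1) and (2) follow from \eqref{eq:c}, Proposition \ref{prop:inj} and Theorem \ref{thm:main}.

A family as in (3) consists of non-degenerate potentials. By Theorem \ref{thm:main}, it gives elements $\xi_\tau\in\Col(\tau)$ with $f_k\xi_\tau=\xi_\sigma$ for every flip. Forget one orbifold point $q$, and triangulate the surface so that $q$ lies inside a triangle. A triangle with one orbifold point has six triangulations. They form a cycle of flips, alternately of types (I) and (II). Going once around this cycle gives $c(\xi_\tau)=(-1)^3c(\xi_\tau)$, which is impossible.
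\end{proof}

\subsection{Surfaces with non-empty boundary}

Call two SPs \emph{isomorphic} if they become right-equivalent after twisting the vertex algebras by $F$-automorphisms. Let $\Gamma=\operatorname{Out}_F(D)$, which is the group of isomorphism classes of invertible bimodules. Let $\mathcal Q_q$ be the set of isomorphism classes of quadratic $R_q$-$D$-bimodules, modulo $\operatorname{Aut}_F(R_q)$. The group $\Gamma$ acts on $\mathcal Q_q$.

\begin{coro}
In the situation of Theorem \ref{thm:main}, let $\partial\Sigma\neq\varnothing$. Then the isomorphism classes of non-degenerate SPs realizing $B(\tau,\omega)$ are in bijection with
$$\Big(\Hom(\pi_1(\Sigma),\Gamma)\times\prod_{q\in\orb}\mathcal Q_q\Big)\Big/\,\Gamma,$$
where $\Gamma$ acts on the first factor by conjugation.
\end{coro}

\begin{proof}
Take $\tau$ basic, so that a coloring is just a frame. Modulo twists, a frame consists of the classes in $\Gamma$ of the ordinary crossing bimodules, and an element of each $\mathcal Q_q$. The dual graph of the triangles is homotopy equivalent to $\Sigma$. Gauge transformations make the crossing bimodules trivial along a spanning tree, and the remaining freedom is one element of $\Gamma$.
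\end{proof}

\subsection{The once-punctured torus with one orbifold point}\label{sub:torus}

This surface must be excluded from Theorem \ref{thm:one}. Write paths from left to right. Its species has $E$ at the vertex $5$, the field $F$ at the other vertices, and arrows
$$a,a':1\to2,\quad g:2\to3,\quad b:3\to1,\quad g':2\to4,\quad b':4\to1,\quad d:4\to3,\quad z:3\to5,\quad y:5\to4.$$
Consider the potentials
$$W=agb+ag'b'+a'g'db+a'gztyb'+dzy,\qquad t\in E\setminus F,$$
with arbitrary non-zero coefficients from $F$ on the five terms. By Lemma \ref{lem:elim}, mutation at $1$, $3$ or $5$ gives a potential of the same form:
$$\begin{array}{c|l|l}
k&\text{substitution}&\text{new }(a,a',g,b,g',b',d,z,y)\\\hline
1&g\mapsto-a^*b^*,\ g'\mapsto-a^*b'^*&(a'^*,a^*,b^*,[ba'],b'^*,[b'a'],d,z,y)\\
3&a\mapsto-b^*g^*,\ y\mapsto-z^*d^*&([db],b',a',g',b^*,d^*,g^*,[gz],z^*)\\
5&d\mapsto-y^*t'z^*&(a,a',g',b',g,b,[zty],y^*,z^*)
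\end{array}$$
In the last row $t'\in E\setminus F$, and $z^*$ is rescaled as in a flip of type (II). Reversing all arrows preserves the family and exchanges $1$ with $2$ and $3$ with $4$. So $W$ is non-degenerate. Its cubic part does not involve $a'$, whereas $T$ is not supported on any proper subbimodule. Hence $W$ is not right-equivalent to any $T+w_p$. Deleting the vertex $5$ gives the same conclusion for the torus with one boundary component and $\nu=1$, which is also an exception in \cite{GLS}.

\section{Technical proofs}\label{sec:tech}

\subsection{Proof of Lemma \ref{lem:simple}}\label{sub:pfsimple}

Let $\Sigma$ have genus $g$ and $b$ boundary components, and put $b'=\max(b,1)$. A basic triangulation is dual to a connected trivalent ribbon graph of genus $g$ with $b'$ faces. The graph has one leg for each boundary segment and one for each monogon. So there are $\nu$ legs if $b>0$, and $\nu-1$ if $b=0$. The boundary legs must lie in prescribed faces, and the other legs may lie anywhere. Conversely, every such graph gives a basic triangulation, by gluing triangles and capping the remaining sides with monogons. We need a graph with at least two vertices and no loops or multiple edges. This property is preserved when a leg is attached at a new point of an edge or leg.

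Let $r=2g+b'-1$ be the first Betti number of the graph. If $r=0$, there are at least four legs, and any trivalent tree will do. If $r=1$, there are at least three legs, and we attach them to a circle. If $r=2$, there are at least two legs. We take the theta graph, embedded in the sphere or in the torus, and attach two legs to different edges. This is possible because each face meets at least two edges.

If $r=3$, we use the complete graph on four vertices, which has embeddings with $(g,b')=(0,4)$ and $(1,2)$. For larger $r$, we repeatedly join the midpoints of two distinct edges by a new edge. Done within one face, this changes $(g,b')$ to $(g,b'+1)$. Done between two faces, it changes $(g,b')$ to $(g+1,b'-1)$. All pairs with $r\geq3$ arise in this way, and no loop or multiple edge is created.\qed

\subsection{Proofs of Theorems \ref{thm:cancel} and \ref{thm:premut}}\label{sub:pfalg}

\begin{proof}[Proof of Theorem \ref{thm:cancel}]
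Order the vertices. Exchanging components with their duals, we may assume that $U=\bigoplus_{i<j}e_iUe_j$, and likewise for $V$. Let $\varphi$ be the right-equivalence. Let $g$ and $h$ be the restrictions of its linear part to $U$ and $U^*$. Comparing quadratic parts gives $(g\otimes h)(c_U)=c_V$. As a map, the left side is $gh^*$, and its image is $g(U)$ because $h^*$ is surjective. The image of the right side is $V$. So $g(U)=V$, and by symmetry $h(U^*)=V^*$.

Let $\psi$ be the unitriangular automorphism that fixes $A'\oplus V^*$ and takes $g(u)$ to $\varphi(u)$ for $u\in U$. Let $\pi_0$ be the homomorphism that fixes $A'$ and kills $V\oplus V^*$. Then $\pi=\pi_0\psi^{-1}$ fixes $A'$ and kills $V^*$ and $\varphi(U)$. Applying $\pi$ to $\varphi(S+c_U)=S'+c_V$ gives $\pi\varphi(S)=S'$. The linear part of $\pi\varphi$ maps $A$ isomorphically onto $A'$, because that of $\varphi$ maps $U\oplus U^*$ onto $V\oplus V^*$.
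\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:premut}]
Let two SPs with no 2-cycle containing $k$ be stably equivalent. By Theorem \ref{thm:cancel}, we can cancel the trivial summands that involve $k$. Premutation commutes with adding the other trivial summands. So it suffices to treat a right-equivalence $\varphi:(A,S)\to(A',S')$.

Put $\Lambda=(1-e_k)\RA A(1-e_k)$. This is the complete tensor algebra of $A_0\oplus[YX]$. The map $\varphi$ restricts to compatible isomorphisms $\Lambda\to\Lambda'$, $X\Lambda\to X'\Lambda'$ and $\Lambda Y\to\Lambda'Y'$. The $\Lambda$-modules $X\Lambda$ and $\Lambda Y$ are finitely generated and projective, with $\Lambda$-duals $\Lambda X^*$ and $Y^*\Lambda$. By transport of structure we get isomorphisms $\Lambda X^*\to\Lambda'X'^*$ and $Y^*\Lambda\to Y'^*\Lambda'$. Together with $\Lambda\to\Lambda'$, they define an isomorphism $\widetilde\varphi$ of the premutated algebras, and $\widetilde\varphi[S]=[S']$.

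The elements $c_X\in X\Lambda\otimes_\Lambda\Lambda X^*$ and $c_{Y^*}\in Y^*\Lambda\otimes_\Lambda\Lambda Y$ correspond to identity endomorphisms, so they are preserved. Up to rotation, $c_{YX}$ is the image of $c_{Y^*}\otimes c_X$ under the multiplication $\Lambda Y\otimes X\Lambda\to\Lambda$. Hence $\widetilde\varphi(c_{YX})=c_{Y'X'}$.

For the second claim put $U=[YX]$. The double premutation has species $A\oplus U\oplus U^*$ and potential $c_U+\langle\iota\rangle+[S]$, where $\iota$ identifies $U$ with $YX\subseteq\m(A)$. By Lemma \ref{lem:elim}, it is stably equivalent to $(A,S)$ with $Y$ replaced by $-Y$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:local}}\label{sub:pflocal}

In all three types, no 2-cycle of the species of $\tau$ contains $k$. We write $W$ for the part of $\hS(\tau,\xi)$ other than the terms $T_\triangle$ of the triangles adjacent to $k$. It passes through $k$ only by crossings. Boundary sides need no separate treatment, since their bimodules are zero.

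\smallskip\noindent\emph{Type (I).}
Consider a gauge transformation between frames that have $D$ on both sides of $k$. Its isomorphisms at $k$ identify the two bimodules $G_\triangle$ with $D$. After this identification, it is given on the quadrilateral by isomorphisms of $P_1,Q_1,P_2,Q_2$. The same description holds on $\sigma$, so $f_k$ is bijective on classes.

We have $Y=P_1\oplus P_2$ and $X=Q_1^*\oplus Q_2^*$. The third arrows of the triangles are $U_i=Q_iP_i^*$. After premutation, the two triangle terms become $c_{U_i}$, with $U_i^*=[P_iQ_i^*]$. The term $c_{YX}$ is the sum of the four Casimir elements in $Z([P_iQ_j^*]\,Q_j\,P_i^*)$. The potential $[W]$ does not involve the $U_i^*$.

By Lemma \ref{lem:elim}, we may delete the $U_i$ and $U_i^*$, and replace $U_i$ in $[W]$ by minus the product of the arrows $Q_i$ and $P_i^*$. The two remaining Casimir elements are the triangle terms of $(P_1,Q_2,D)$ and $(P_2,Q_1,D)$. Now multiply the arrows $P_1^*$ and $Q_2$ by $-1$. This fixes both triangle terms and removes both minus signs. The result is $\hS(\sigma,f_k\xi)$.

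\smallskip\noindent\emph{Type (II).}
The rule commutes with gauge transformations, since $(PG)L(MG)=(PL)G$. It is undone by tensoring the first bimodule with $L^*$. So it is bijective on classes.

We have $Y=PM^*$ and $X=MQ^*$, and the third arrow is $U=QP^*$. The decomposition $\cE=D\oplus L$ and its dual $\cE=L^\perp\oplus K$ give
$$[YX]=[PQ^*]\oplus[PLQ^*],\qquad X^*Y^*=QL^\perp P^*\oplus QKP^*.$$
Here $L^\perp$ is identified with $D^*=D$ by $\tr$. After premutation, $T_\triangle$ becomes $c_U$, with $U^*=[PQ^*]$, and $[W]$ does not involve $U^*$. Moreover $c_{YX}=\langle h\rangle+c_{PLQ^*}$, where $h:U\to QL^\perp P^*$ is induced by the inverse of $\tr:L^\perp\to D$. Lemma \ref{lem:elim} leaves the arrows $[PLQ^*]$, $QM^*$ and $MP^*$. The potential is $c_{PLQ^*}+[W]$, with $U$ replaced by $-h(U)$.

The triangle $(PL,Q,M)$ has arrows $PLQ^*$, $QM^*$ and $MKP^*$. Identify the last with $MP^*$ by the action $MK\to M$, which is bijective because $M$ is quadratic. The product $Q\cE KP^*$ of the last two arrows is then identified with $X^*Y^*=Q\cE P^*$ by the multiplication $\cE\otimes_DK\to\cE$. This takes the turn to $QKP^*$. So $c_{PLQ^*}$ is the new triangle term.

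Since $K$ is invertible, there is a unique complement $L'$ with $L'K=L^\perp$. We take it as the new complement. Then $h(U)$ is the crossing of the new special edge. The inverse of $h$ is induced by $\ell\otimes\kappa\mapsto\tr(\ell\kappa)$, which is the evaluation $LL^*\to D$. So the substitution of $-h$ carries the puncture terms over exactly as in Definition \ref{def:flip}.

\smallskip\noindent\emph{Type (III).}
A gauge transformation on $\tau$ induces one on $\sigma$, with the same $G_\triangle$ in both new triangles. Take a weak coloring of $\sigma$ in which $w_q$ is linear and non-zero. After a gauge transformation, the two sides of the new arc carry the same bimodule $M_1$. Then $w_q$ is an isomorphism between the bimodules on the two sides of the other arc at $q$. So we may assume that these are equal and that $w_q=1$. This proves surjectivity.

In a gauge transformation between two weak colorings of this form, identify the two bimodules $G_\triangle$ so that the two isomorphisms at $M_1$ agree. Since $w_q=1$ is preserved, the two isomorphisms at $M_2$ agree as well. So the transformation comes from $\tau$, which proves injectivity.

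We have $Y=PM_1^*$ and $X=M_1Q^*$, and the third arrow is $U=QP^*$. The unit of $\cE=M_1^*M_1\oplus M_2^*M_2$ is the diagonal. So $T_\triangle=T_1+T_2$, where $T_i$ is the triangle term of $(P,M_i,Q)$. By the choice of complement, $W$ does not pass through $k$. After premutation, $T_1$ becomes $c_U$ with $U^*=[YX]$. By Lemma \ref{lem:elim}, we may delete $U$ and $U^*$, and replace $U$ in $T_2+W$ by minus the product of the arrows $QM_1^*$ and $M_1P^*$. This carries the puncture terms over as in Definition \ref{def:flip}. It turns $T_2$ into $-\Omega$, where
$$\Omega\in Z\big((PM_2^*)(M_2Q^*)(QM_1^*)(M_1P^*)\big)$$
is, up to rotation, the product of the units of $M_2^*M_2$, $Q^*Q$, $M_1^*M_1$ and $P^*P$.

On $\sigma$, the arrows at $q$ are $V=M_2M_1^*$ and $V^*$, and $w_q=c_V$. The term of the triangle $(M_2,Q,M_1)$ is $\langle h\rangle$, where $h$ embeds $V$ as the turn in $(M_2Q^*)(QM_1^*)$. By Lemma \ref{lem:elim}, we may delete $V$ and $V^*$, and substitute $-h$ in the term of the triangle $(P,M_2,M_1)$. This gives $-\Omega$ and changes no other term. So both sides are stably equivalent to the same SP.\qed

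\end{document}
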